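\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tP}{\tilde P}
\newcommand{\tQ}{\tilde Q}

\title{Fixed loci and isogeny reductions in Calogero--Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each of the ten folding groups $G$ of the Painlev\'e equations and any number of particles, we find all components of the $G$-fixed locus in the completed Calogero--Painlev\'e phase space. Every component carries a smaller Calogero--Painlev\'e system, whose parameters we compute. The components are labelled by triangular numbers or by cores of partitions. For Painlev\'e VI we also construct reductions attached to isogenies of arbitrary degree. The proofs use reflection functors and a local analysis of collided particles.
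\end{abstract}

\tableofcontents

\section{Introduction}

This paper describes all configurations of Calogero--Painlev\'e particles fixed by a folding group, together with their dynamics. It also gives reductions of Calogero--Painlev\'e VI that do not come from a folding group. We first recall what is known and show each phenomenon on a small example.

\paragraph{Foldings of Calogero--Painlev\'e systems.}
A Calogero--Painlev\'e system consists of $N$ particles in a Painlev\'e potential, with a Calogero interaction of coupling constant $g$. These systems were introduced in \cite{Tak} and derived from matrix Painlev\'e systems in \cite{BCR}. For special parameters a Painlev\'e equation is preserved by a finite group $G$ of B\"acklund transformations fixing the time, and the quotient is again a Painlev\'e equation. The ten such folding groups were classified in \cite{TOS}.

Bershtein, Grigorev and Shchechkin \cite{BGS} extended foldings to many particles. Their Theorem~4.1 assumes that $G$ is $C_2$ or $C_2\times C_2$, that $N=|G|n$, and that the particles are distinct. It identifies the dynamics on a dense subset of the largest fixed component with an $n$-particle system of coupling constant $|G|g$. For $C_3$ and $C_4$ they obtain this dynamics on an open set, without locating it among the components. In two cases they also compute some smaller components by hand, and they ask for a matrix explanation of these.

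\paragraph{Collided particles.}
The natural phase space is Wilson's completion \cite{Wil}, in which particles may collide. It has many more fixed components.

\begin{example}\label{ex:five}
Take matrix Painlev\'e $\mathrm{II}$ at $\theta=0$, that is $\dot q=p$, $\dot p=2q^3+tq$, with the symmetry $(p,q)\mapsto(-p,-q)$. Put $c=\ri g$. The $3\times3$ matrices
\[
q=E_{12}+E_{23},\qquad p=c(E_{32}-E_{21})
\]
satisfy $[p,q]=c\,\mathrm{diag}(1,-2,1)$. They describe three particles collided at the origin. This state is stationary up to conjugation, since $p=[A,q]$ and $2q^3+tq=[A,p]$ for $A=cE_{31}+c^{-1}tE_{13}$.

Add two particles $\pm(p_1,q_1)$. The resulting five-particle configurations are preserved by the flow, and
\[
\ddot q_1=2q_1^3+tq_1+\frac{g^2}{4q_1^3}+\frac{6g^2}{q_1^3}=2q_1^3+tq_1+\frac{(5g)^2}{4q_1^3}.
\]
So $Q=-2^{-1/3}\big(p_1/q_1-5c/(2q_1^2)\big)$, as a function of $s=-2^{1/3}t$, solves Painlev\'e $\mathrm{II}$ with parameter $-\frac12-5\ri g$.
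\end{example}

Our main result, Theorem~\ref{thm:main}, removes all the restrictions above. For all ten groups and all $N$ it lists every component of the fixed locus and identifies its dynamics.

For a cyclic group acting linearly, the components are known as varieties: they are quiver varieties labelled by cores \cite{BM}. We use this description, together with the reflection functors of \cite{CBH,Maf}. Those functors were applied to autonomous Calogero--Moser flows in \cite{Sil}. The appearance of triangular numbers in collisions goes back to \cite{AMM}. What we add is the classification for the non-linear actions and the Painlev\'e dynamics on every component.

\paragraph{Isogenies.}
In elliptic coordinates the two foldings of Painlev\'e VI are quotients by half-periods, as in the Landen transformation \cite{Man}. With several particles one can divide by any finite subgroup of the elliptic curve.

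\begin{example}\label{ex:three}
Take Calogero--Painlev\'e $\mathrm{VI}$ with all four exponents equal to $\ri g/2$ and time $T=\tau/(4\pi\ri)$. One particle obeys $\ddot u=-4g^2\wp'(2u|\tau)$. For three particles at $u$, $u+\frac13$, $u+\frac23$, all accelerations are equal to
\[
\ddot u=-4g^2\sum_{j=0}^2\wp'\big(2u+\tfrac j3\,\big|\,\tau\big)=-108\,g^2\,\wp'(6u|3\tau).
\]
Hence $3u$, as a function of $3\tau$, solves Painlev\'e $\mathrm{VI}$ with all exponents equal to $3\ri g/2$. The shift by $\frac13$ is not a symmetry of the three-particle system.
\end{example}

Theorem~\ref{thm:iso} gives such a reduction for every isogeny, with collided particles allowed at torsion points. Reductions of autonomous Calogero systems by discrete symmetries were studied in \cite{BST,Pol}. Triangular coefficients at half-periods are familiar from \cite{TV}.

\paragraph{Plan of the paper.}
Sec.~\ref{sec:setup} fixes conventions and states Theorem~\ref{thm:main}. Sec.~\ref{sec:linear} treats the four groups that act linearly. Sec.~\ref{sec:nonlinear} finds the components for the other six groups, and the dynamics for four of them. Sec.~\ref{sec:iso} proves Theorem~\ref{thm:iso}, which covers the last two. Sec.~\ref{sec:further} collects some consequences.

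\section{Calogero--Painlev\'e systems and their folding groups}\label{sec:setup}

\subsection{Phase space and Hamiltonians}
Throughout, $c=\ri g\ne0$. The phase space is
\[
\M_N=\{(p,q,\xi,\eta):\ [p,q]+\xi\eta=c\,\mathbf 1\}/\mathrm{GL}_N,
\]
where $p,q$ are $N\times N$ matrices, $\xi$ is a column and $\eta$ is a row. By \cite{Wil}, the action is free and $\M_N$ is a smooth irreducible symplectic variety of dimension $2N$. Its \emph{regular part}, where $q$ has simple spectrum, is dense. It consists of unordered sets of particles $(p_i,q_i)$, with
\[
q=\mathrm{diag}(q_i),\qquad p_{ii}=p_i,\qquad p_{ij}=\frac{c}{q_i-q_j}\quad(i\neq j).
\]

The trajectories are the characteristics of the form
\[
\Omega=\Tr(\rd p\wedge\rd q)-\rd\eta\wedge\rd\xi-\rd H\wedge\rd t .
\]
We use the Hamiltonians of \cite{BGS}, and write $D_6$, $D_8$ for the two types of Painlev\'e III that occur:
\begin{align*}
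H_{\mathrm{II}}&=\Tr\big(\tfrac12p^2-\tfrac12(q^2+\tfrac t2)^2-\theta q\big),\qquad \alpha_1=\theta+\tfrac12,\\
tH_{D_6}&=\Tr\big(p^2q^2-(q^2-(\alpha_1+\beta_1)q-t)p-\alpha_1q\big),\\
tH_{D_8}&=\Tr\big(pqpq+pq-q-tq^{-1}\big),\\
H_{\mathrm{IV}}&=\Tr\big((p-q-2t)pq-2\alpha_1p-2\alpha_2q\big),\\
tH_{\mathrm V}&=\Tr\big(p(p+t)q(q-1)-(\alpha_1+\alpha_3)pq+\alpha_1p+\alpha_2tq\big),\\
t(t-1)H_{\mathrm{VI}}&=\Tr\big(pq(q-1)p(q-t)+\alpha_2(\alpha_1+\alpha_2)q\\
&\qquad-(\alpha_4(q-1)(q-t)+\alpha_3q(q-t)+(\alpha_0-1)q(q-1))p\big).
\end{align*}
Here $\sum\alpha_j=1$ for IV and V, and $\alpha_0+\alpha_1+2\alpha_2+\alpha_3+\alpha_4=1$ for VI.

We write $\equiv$ for equality up to a function of time. Since $\Tr[p,q]^2$ is constant on $\M_N$, we have $\Tr pqpq\equiv\Tr p^2q^2$. So the ordering inside traces of degree at most four does not matter.

The time ranges over a small disc free of fixed singularities. Let $\cZ$ be a subvariety preserved by the flow. We call $\cZ$ \emph{equivalent} to an $n$-particle system with form $\Omega'$ if there are a change of time $s(t)$ and birational maps from $\cZ$ to the phase space of that system, holomorphic in $t$, which pull $\Omega'$ back to $\Omega|_{\cZ}$.

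\subsection{Input and output}
The folding groups are listed in Table~\ref{tab:in}, numbered in the order of \cite{BGS}. In cases 2 and 6--10 we restrict $\M_N$ to the open set where the generators are defined. That is, $q$ is invertible, and in case 10 so are $q-1$ and $q-t$. The generators preserve $[p,q]$ and $\Omega$ \cite{BGS}. Hence the components of $\M_N^G$ are smooth, symplectic and preserved by the flow.

\begin{table}[ht]\centering\small
\begin{tabular}{|c|l|c|l|}\hline
No. & System & $G$ & Image of $(q,p)$ under the generators\\\hline
1& II, $\theta=0$ &$C_2$& $(-q,\,-p)$\\
2& $D_6$, $\alpha_1=\beta_1=\frac12$ &$C_2$& $(-q,\,1-p-tq^{-2})$\\
3& V, $\alpha_0=\alpha_2$, $\alpha_1=\alpha_3$ &$C_2$& $(1-q,\,-p-t)$\\
4& IV, all $\alpha_j=\frac13$ &$C_3$& $(-p,\,q-p+2t)$\\
5& V, all $\alpha_j=\frac14$ &$C_4$& $(-p/t,\,t(q-1))$\\
6& $D_8$ &$C_2$& $(tq^{-1},\,-q(pq+\frac12)/t)$\\
7& $D_6$, $\beta_1=\frac12$ &$C_2$& $(tq^{-1},\,-q(pq+\alpha_1)/t)$\\
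8& VI, $\alpha_0=\alpha_3$, $\alpha_1=\alpha_4$ &$C_2$& $(tq^{-1},\,-q(pq+\alpha_2)/t)$\\
9& $D_6$, $\alpha_1=\beta_1=\frac12$ &$C_2^2$& those of cases 2 and 7\\
10& VI, $\alpha_0=\alpha_1=\alpha_3=\alpha_4$ &$C_2^2$& that of case 8, and
$\big(t(q-1)(q-t)^{-1},\,\frac{(q-t)(p(q-t)+\alpha_2)}{t(1-t)}\big)$\\\hline
\end{tabular}
\caption{Input.}\label{tab:in}
\end{table}

For a number $k$ put
\[
\Delta(k)=\tfrac12k(k+1),\qquad \vartheta_k=(2k+1)c .
\]
Let $R_d=\{(\nu_0,\dots,\nu_{d-1})\in\Z^d:\sum\nu_j=0\}$, with indices read modulo $d$. For $\nu\in R_d$ put
\begin{equation}\label{eq:nu}
|\nu|=\frac d2\sum_{j=0}^{d-1}\nu_j^2+\sum_{j=0}^{d-1}j\nu_j,\qquad \lambda_j=c\big(1+d(\nu_j-\nu_{j-1})\big).
\end{equation}
The lattice $R_d$ parametrizes the $d$-cores, and $|\nu|$ is the size of the core \cite{GKS}.

\begin{table}[ht]\centering\small
\begin{tabular}{|c|c|c|c|l|l|}\hline
No.& Label $\ell$ & $N_\ell$ & Image & Parameters of the image & Time\\\hline
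1& $k$ & $\Delta(k)$ & II & $\alpha_1'=-\vartheta_k$ & $s=-2^{1/3}t$\\
2& none & $0$ & $D_8$ & none & $s=t^2/16$\\
3& $k$ & $\Delta(k)$ & $D_6$ & $\alpha_1'=-\vartheta_k$, $\beta_1'=2\alpha_1$ & $s=-t^2/16$\\
4& $\nu\in R_3$ & $|\nu|$ & IV & $\alpha_1'=-\lambda_2/2$, $\alpha_2'=-\lambda_1/2$ & $s^2=-\sqrt3\,\ri t^2$\\
5& $\nu\in R_4$ & $|\nu|$ & V & $\alpha_j'=-\lambda_j$ for $j=1,2,3$ & $s=2\ri t$\\
6& $k_1,k_2$ & $\sum\Delta(k_i)$ & $D_6$ & $\beta_1'=\vartheta_{k_1}$, $\alpha_1'=\vartheta_{k_2}$ & $s=-16\sqrt t$\\
7& $k_1,k_2$ & $\sum\Delta(k_i)$ & V & $\alpha_3'=\vartheta_{k_1}$, $\alpha_1'=\vartheta_{k_2}$, $\alpha_2'-\alpha_0'=2\alpha_1-1$ & $s=-8\sqrt t$\\
8& $k_1,k_2$ & $\sum\Delta(k_i)$ & VI & $(\alpha_1',\alpha_4',\alpha_3',\alpha_0')=(2\alpha_1,\vartheta_{k_1},\vartheta_{k_2},2\alpha_0)$ & $\tau'=2\tau$\\
9& $k_1,k_2$ & $2\sum\Delta(k_i)$ & $D_6$ & $\beta_1'=2\vartheta_{k_1}$, $\alpha_1'=2\vartheta_{k_2}$ & $s=-4t$\\
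10& $k_1,k_2,k_3$ & $2\sum\Delta(k_i)$ & VI & $(\alpha_1',\alpha_4',\alpha_3',\alpha_0')=(4\alpha_1,2\vartheta_{k_1},2\vartheta_{k_2},2\vartheta_{k_3})$ & $s=t$\\\hline
\end{tabular}
\caption{Output. The labels $k,k_i$ run over $\Z_{\ge0}$, and $\tau$ is the modulus of Sec.~\ref{ssec:phys}.}\label{tab:out}
\end{table}

\begin{theorem}\label{thm:main}
Let $G$ be a group from Table~\ref{tab:in}, let $N\ge1$ and $g\ne0$.
\begin{itemize}
\item The connected components of $\M_N^G$ are in bijection with the pairs $(n,\ell)$, where $n\ge0$, $\ell$ is a label from Table~\ref{tab:out}, and $N=|G|n+N_\ell$.
\item The component $(n,\ell)$ has dimension $2n$. It is equivalent to the $n$-particle Calogero--Painlev\'e system given in Table~\ref{tab:out}, with coupling constant $|G|g$.
\end{itemize}
\end{theorem}

Theorem~4.1 of \cite{BGS} is the case of the zero label for $G=C_2$ or $C_2^2$. Example~\ref{ex:five} is case 1 with $n=1$, $k=2$.

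\section{Linear cases}\label{sec:linear}

\subsection{General construction}
Here we treat cases 1, 3, 4, 5. Put $d=|G|$ and $\zeta=e^{2\pi\ri/d}$.

\paragraph{Step 1. Linear coordinates.}
In each case there is an affine change $(p,q)\to(y,x)$, given in Sec.~\ref{ssec:lincases}, with the following properties. It satisfies $[y,x]=[p,q]$. The generator of $G$ becomes $(y,x)\mapsto(\zeta^{-1}y,\zeta x)$. The new Hamiltonian $K$ is a combination, with time-dependent coefficients, of the functions
\begin{equation}\label{eq:traces}
\Tr x^{md},\qquad\Tr y^{md}\quad(m\geq1),\qquad\Tr yx,\qquad\Tr(yx)^2 .
\end{equation}

\paragraph{Step 2. Quiver varieties.}
At a fixed point the generator is realized by a unique conjugation of $(y,x,\xi,\eta)$. Its eigenspaces give a grading $\C^N=\bigoplus_{j\in\Z/d}V_j$, in which $x$ has degree $1$, $y$ has degree $-1$, and $\xi,\eta$ are supported on $V_0$.

For $v\in\Z^d$ and $\lambda\in\C^d$, let $\M_\lambda(v)$ be the quotient by $\prod\mathrm{GL}(V_j)$ of the set of such graded quadruples with $\dim V_j=v_j$ and
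\[
([y,x]+\xi\eta)|_{V_j}=\lambda_j .
\]
It is empty if some $v_j<0$. Put $\delta=(1,\dots,1)$. We use two facts from \cite[Sec.~2]{BM}.
\begin{itemize}
\item The components of $\M_N^G$ are the non-empty varieties $\M_{c\delta}(v)$ with $\sum v_j=N$.
\item For $n\ge0$ the variety $\M_\lambda(n\delta)$ is irreducible of dimension $2n$.
\end{itemize}

\paragraph{Step 3. Reflections.}
Let $C$ be the Cartan matrix of type $A_{d-1}^{(1)}$, let $e_j$ be the coordinate vectors, and put $b=Cv-e_0$. The reflection at $j$ acts by
\[
\lambda'=\lambda-\lambda_jCe_j,\qquad v'=v-b_je_j .
\]

\begin{lemma}\label{lm:refl}
If $\lambda_j\ne0$, there is a symplectic isomorphism $\M_\lambda(v)\cong\M_{\lambda'}(v')$ that changes each function \eqref{eq:traces} by an additive constant.
\end{lemma}

\begin{proof}
We recall the isomorphism of \cite{CBH,Maf}. Put $\widehat V=V_{j+1}\oplus V_{j-1}$, with an extra summand $\C$ if $j=0$. Define
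\[
A=(x,y,\eta)^{t}:V_j\to\widehat V,\qquad B=(y,-x,\xi):\widehat V\to V_j,
\]
omitting $\xi,\eta$ if $j\ne0$. The relation at $j$ reads $BA=\lambda_j$. Replace $V_j$ by $\ker B$, replace $A$ by the inclusion $A'$, and replace $B$ by $B'=AB-\lambda_j$. Then $B'A'=-\lambda_j$ and $A'B'=AB-\lambda_j$.

The part of the symplectic form involving $V_j$ is $\Tr(\rd B\wedge\rd A)$. Its reduction by $\mathrm{GL}(V_j)$ is the adjoint orbit of $AB$ with the Kirillov--Kostant form. A scalar shift preserves this form, so the isomorphism is symplectic.

The products $x^2:V_{j-1}\to V_{j+1}$ and $y^2:V_{j+1}\to V_{j-1}$ are, up to sign, off-diagonal blocks of $AB$. They do not change, and so neither do $\Tr x^{md}$ and $\Tr y^{md}$. The diagonal blocks change by
\[
xy|_{V_{j+1}}\mapsto xy-\lambda_j,\qquad yx|_{V_{j-1}}\mapsto yx+\lambda_j .
\]
Since $\Tr_{V_j}(yx)^m=\Tr_{V_{j+1}}(xy)^m$, the function $\Tr yx$ changes by a constant. The function $\Tr(yx)^2$ changes by $-2\lambda_j\Tr_{V_j}[y,x]$ plus a constant. This is constant too, because $\eta\xi=\sum\lambda_iv_i$.
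\end{proof}

Reflections act on $b$ and on $\lambda$ by the same linear rule, and they preserve $2v_0-(v,Cv)$. The affine Weyl group contains the translation $z\mapsto z+(\sum_jz_j)\,Cv$. It sends $b$ to $-e_0$, and it sends $c\delta$ to $c\delta+dc\,Cv$.

Put $\nu_j=v_j-v_{j+1}$, so that $(Cv)_j=\nu_j-\nu_{j-1}$. Then the translation takes $(c\delta,v)$ to $(\lambda,n\delta)$, where $\lambda$ is given by \eqref{eq:nu} and
\[
n=v_0-\tfrac12\sum\nu_j^2,\qquad N=\sum v_j=dn+|\nu| .
\]
Write this translation as a product of reflections. At every stage each parameter is $c$ times the height of a real root, so it is non-zero and Lemma~\ref{lm:refl} applies. Therefore $\M_{c\delta}(v)\cong\M_\lambda(n\delta)$, and the Hamiltonian $K$ keeps its form. This proves the first statement of Theorem~\ref{thm:main} and the dimension formula, with labels in $R_d$.

For $d=2$ and $\nu=(j,-j)$ we get $|\nu|=2j^2-j$ and $\lambda_1=(1-4j)c$. The rule $2k+1=|4j-1|$ is a bijection from $\Z$ to $\Z_{\ge0}$, and $|\nu|=\Delta(k)$. The reflection at $1$ fixes $n\delta$ and changes the sign of $\lambda_1$. So we may take $\lambda_1=\vartheta_k$.

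\paragraph{Step 4. Coordinates on $\M_\lambda(n\delta)$.}
On the open set where $x$ is invertible, identify $V_j$ with $V_0$ by $x^j$ for $0\le j<d$. Put
\[
X=x^d|_{V_0},\qquad Z=yx|_{V_0},\qquad\kappa_j=\lambda_1+\dots+\lambda_j,\quad\kappa_0=0 .
\]
The relations at $j\ne0$ give $yx|_{V_j}=Z+\kappa_j$. The relation at $0$ becomes
\begin{equation}\label{eq:trig}
Z-XZX^{-1}+\xi\eta=\textstyle\sum_j\lambda_j=dc .
\end{equation}
The one-form $\Tr y\,\rd x$ equals $\Tr ZX^{-1}\rd X$ up to a closed form. Moreover
\begin{equation}\label{eq:tr2}
\Tr x^{md}=d\Tr X^m,\quad \Tr y^d=d\Tr\Big(\prod_{j=0}^{d-1}(Z+\kappa_j)\,X^{-1}\Big),\quad \Tr(yx)^m=\sum_{j=0}^{d-1}\Tr(Z+\kappa_j)^m .
\end{equation}

Choose a non-zero polynomial $f$ and a number $\kappa$, and define $(\tP,\tQ)$ by
\begin{equation}\label{eq:PQ}
X=\tQ f(Z),\qquad Z=\tP\tQ-\kappa .
\end{equation}
Then $XZX^{-1}=\tQ Z\tQ^{-1}$, so \eqref{eq:trig} becomes $[\tP,\tQ]+\xi\eta=dc$. Also $\Tr ZX^{-1}\rd X-\Tr\tP\rd\tQ$ is closed. The inverse substitution is rational, and $f(Z)$ is generically invertible because adding a multiple of $\tQ^{-1}$ to $\tP$ shifts $Z$ by a scalar. Thus \eqref{eq:PQ} is a symplectic birational map to the $n$-particle phase space with coupling constant $dg$.

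It remains to compute $K$. For equal blocks, reductions of this kind were carried out in \cite[Sec.~3.2]{BGS}. We give the computations in our coordinates. All further substitutions below preserve the commutator and the symplectic form.

\subsection{The four Hamiltonians}\label{ssec:lincases}

\paragraph{Case 1: PII to PII.}
Here $x=q$, $y=p$ and $K\equiv\frac12\Tr(y^2-x^4-tx^2)$. With $f=1$, $\kappa=0$ we get
\[
K\equiv\Tr\big(\tP^2\tQ+\lambda_1\tP-\tQ^2-t\tQ\big).
\]
Put $F=2^{1/3}\tQ$, $Q=-2^{-1/3}\tP$ and $s=-2^{1/3}t$. The Hamiltonian for the time $s$ is
\[
\Tr\big(\tfrac12F^2-F(Q^2+\tfrac s2)+\lambda_1Q\big).
\]
After the shift $F=P+Q^2+s/2$ this is the system II with $\alpha_1'=-\lambda_1$.

\paragraph{Case 3: PV to PIII($D_6$).}
Put $q=x+\frac12$ and $p=y-\frac t2$. Since the substitution depends on $t$, we have $K=H-\frac12\Tr x$, and
\begin{equation}\label{eq:K3}
tK\equiv\Tr\big((yx)^2-\tfrac14y^2-\tfrac14t^2x^2-2\alpha_1yx\big).
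\end{equation}
With $f=1$, $\kappa=0$ this becomes
\[
tK\equiv\Tr\big(2\tP^2\tQ^2+(2\lambda_1-4\alpha_1)\tP\tQ-\tfrac12\tP^2\tQ-\tfrac12\lambda_1\tP-\tfrac12t^2\tQ\big).
\]
Put $P=4\tQ$, $Q=-\tP/4$ and $s=-t^2/16$. The new Hamiltonian $H'$ satisfies
\[
sH'\equiv\Tr\big(P^2Q^2-Q^2P+(2\alpha_1-\lambda_1)QP+sP+\lambda_1Q\big).
\]
This is $D_6$ with $\alpha_1'=-\lambda_1$ and $\beta_1'=2\alpha_1$.

\paragraph{Case 4: PIV to PIV.}
Let $\rho^2=1/(\sqrt3\,\ri)$ and put
\[
q=-\tfrac{2t}3-\rho(\zeta x+\zeta^{-1}y),\qquad p=\tfrac{2t}3+\rho(\zeta^{-1}x+\zeta y).
\]
Then $K\equiv H+\frac23\Tr(p+q)\equiv\Tr\big(\rho^3(x^3+y^3)-2\rho^2t\,yx\big)$. With $f(Z)=Z$, $\kappa=\kappa_1$ we get
\[
K\equiv3\rho^3\Tr\big(\tP^2\tQ+\tP\tQ^2+\lambda_2\tP-\lambda_1\tQ\big)-6\rho^2t\Tr\tP\tQ .
\]
Put $\tP=\ri P$, $\tQ=-\ri Q$ and $s=3\ri\rho^3t$. Then
\[
H'\equiv\Tr\big(P^2Q-PQ^2-2sPQ+\lambda_2P+\lambda_1Q\big).
\]
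This is IV with $\alpha_1'=-\lambda_2/2$ and $\alpha_2'=-\lambda_1/2$.

\paragraph{Case 5: PV to PV.}
Let $\rho^2=1/(2\ri)$ and put
\[
q=\tfrac12+\rho\,t^{-1/2}(x+y),\qquad p=-\tfrac t2-\ri\rho\,t^{1/2}(x-y).
\]
The time dependence of the rescaling cancels the last term of \eqref{eq:K3}, and
\[
tK\equiv\Tr\big(\tfrac14(x^4+y^4)-\tfrac12(yx)^2+\tfrac{\ri t}2yx\big).
\]
Take $f(Z)=Z(Z+\kappa_1)$, $\kappa=\kappa_2$ and $s=2\ri t$. By \eqref{eq:tr2},
\[
tK\equiv\Tr\Big(\tP\tQ\tP(\tQ-1)^2-\tP\big((\kappa_2+\lambda_2)\tQ(\tQ-1)+\lambda_3(\tQ-1)-s\tQ\big)+\kappa_2\lambda_2\tQ\Big).
\]
Substitute $\tQ=1-Q^{-1}$ and $\tP=QPQ-\lambda_2Q$. The terms containing $Q^{-1}$ cancel, and
\[
sH'\equiv\Tr\big(P(P+s)Q(Q-1)+(\lambda_1+\lambda_3)PQ-\lambda_1P-\lambda_2sQ\big).
\]
This is V with $\alpha_j'=-\lambda_j$ for $j=1,2,3$. Theorem~\ref{thm:main} is proved in the linear cases.

\section{Non-linear cases}\label{sec:nonlinear}

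\subsection{Physical form}\label{ssec:phys}
On the regular part, a substitution $(p_i,q_i)\to(\pp_i,u_i)$, applied to each particle separately, gives
\begin{equation}\label{eq:phys}
\Omega=\sum_i\rd\pp_i\wedge\rd u_i-\rd\mathsf H\wedge\rd T,\qquad
\mathsf H=\sum_i\big(\pp_i^2+U(u_i)\big)+g^2\sum_{i\ne j}W(u_i,u_j).
\end{equation}
We need the exact normalizations. Put $\sigma(z)=1/(4\sinh^2\frac z2)$. It satisfies
\begin{equation}\label{eq:dup}
\sigma(z)+\sigma(z+\ri\pi)=4\sigma(2z).
\end{equation}
The first four forms below have $T=\log t$. They are obtained by completing the square in $p\,\rd q-H\rd t$.

\begin{itemize}
\item[$D_8$:] $q=\sqrt t\,e^u$, $\ \pp=qp+\frac14$, $\ W=\sigma(u-v)$, $\ U=-2\sqrt t\cosh u$.
\item[$D_6$:] $q=\sqrt t\,e^u$, $\ \pp=qp-\sqrt t\sinh u+\frac{\alpha_1+\beta_1}2-\frac14$, $\ W=\sigma(u-v)$,
\[
U=-t\sinh^2u+\sqrt t\,\big((\beta_1-\tfrac12)\sinh u-(\alpha_1-\tfrac12)\cosh u\big).
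\]
\item[V:] $q=\cosh^2\frac u2$, $\ \pp=(\frac p2+\frac t4)\sinh u-\frac{\alpha_1}2\tanh\frac u2-\frac{\alpha_3}2\coth\frac u2$, $\ W=\sigma(u-v)+\sigma(u+v)$,
\[
U=-\tfrac{t^2}{16}\sinh^2u+\tfrac t4(\alpha_2-\alpha_0)\cosh u-\alpha_3^2\sigma(u)-\alpha_1^2\sigma(u+\ri\pi).
\]
\item[$D_6^*$:] This is $D_6$ in the gauge where $p$ is diagonal. Here $p=\cosh^2\frac u2$, $\ \pp=-\frac q2\sinh u-\frac{\alpha_1}2\tanh\frac u2-\frac{\beta_1}2\coth\frac u2$, the function $W$ is as for V, and
\[
U=\tfrac t2\cosh u-\beta_1^2\sigma(u)-\alpha_1^2\sigma(u+\ri\pi).
\]
\item[VI:] Let $L=\Z+\tau\Z$, $\ (\omega_1,\omega_2,\omega_3)=(\frac12,\frac{1+\tau}2,\frac\tau2)$ and $e_a=\wp(\omega_a)$. Put
\[
q=\frac{\wp(u)-e_1}{e_2-e_1},\qquad t=\frac{e_3-e_1}{e_2-e_1},\qquad T=\frac{\tau}{4\pi\ri}.
\]
Then $W=\wp(u-v)+\wp(u+v)$ and
\[
U=-\alpha_1^2\wp(u)-\alpha_4^2\wp(u+\omega_1)-\alpha_3^2\wp(u+\omega_2)-\alpha_0^2\wp(u+\omega_3).
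\]
The one-particle statement is \cite[Sec.~4.2]{Tak}. It includes the relation $\rd t=4(e_2-e_1)t(t-1)\rd T$.
\end{itemize}

To find $W$, note that $\Tr(p\,a(q)\,p\,b(q))$ contributes the interaction $g^2\sum_{i\ne j}a(q_i)b(q_j)/(q_i-q_j)^2$. A symmetric numerator of degree at most two in each variable is determined by its diagonal, up to a multiple of $(q_i-q_j)^2$. The addition formulas for $\sigma$ and $\wp$ now give the stated $W$, up to a function of time.

A symmetry of a one-particle system is determined by its action on $u$, since $\pp=\dot u/2$. So $G$ acts as follows. The last column lists the $G$-orbits of points of the $q$-line with non-trivial stabilizer.
\begin{center}\small
\begin{tabular}{|c|l|l|}\hline
No.& Generators & Special orbits\\\hline
2& $u\mapsto u+\ri\pi$ & none\\
6, 7& $u\mapsto-u$ & $\{0\}$, $\{\ri\pi\}$\\
9& $u\mapsto u+\ri\pi$, $\ u\mapsto-u$ & $\{0,\ri\pi\}$, $\{\pm\ri\pi/2\}$\\
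8& $u\mapsto u+\frac12$ & $\{\frac14\}$, $\{\frac14+\frac\tau2\}$\\
10& $u\mapsto u+\omega_a$ & $\{2u=\omega_a \bmod L\}$ for $a=1,2,3$, two points each\\\hline
\end{tabular}
\end{center}
Near each special point $a$ the function $u$ is a local coordinate. The stabilizer of $a$ has order two and acts by $u\mapsto2a-u$.

\subsection{Clusters}
For an open set $\mathcal D\subset\C$, let $\M_m(\mathcal D)\subset\M_m$ be the set where the spectrum of $q$ lies in $\mathcal D$. The following locality properties are standard, cf.\ \cite{Wil}.

\begin{lemma}\label{lm:loc}
\begin{itemize}
\item[(i)] If $\mathcal D_1,\mathcal D_2$ are disjoint, taking the union of two sets of particles extends to a symplectic isomorphism
\[
\bigsqcup_{m_1+m_2=m}\M_{m_1}(\mathcal D_1)\times\M_{m_2}(\mathcal D_2)\cong\M_m(\mathcal D_1\sqcup\mathcal D_2).
\]
It is given by rational formulas.
\item[(ii)] Let $f,h$ be holomorphic on $\mathcal D$, with $f$ injective. Then $(p_i,q_i)\mapsto(p_i/f'(q_i)+h(q_i),f(q_i))$ extends to a symplectic isomorphism $\M_m(\mathcal D)\cong\M_m(f(\mathcal D))$.
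\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $q=\mathrm{diag}(q_1,q_2)$ according to the spectrum. The diagonal blocks of $[p,q]+\xi\eta=c$ define two points of smaller phase spaces. The off-diagonal block reads $p_{12}q_2-q_1p_{12}=-\xi_1\eta_2$. It determines $p_{12}$ uniquely because the spectra are disjoint, and the same holds for $p_{21}$.

(ii) The map $q\mapsto f(q)$ is a biholomorphism of sets of matrices that commutes with conjugation. So its cotangent lift preserves the moment map $[p,q]$. Compose this lift with the addition of $h(q)$ to the momentum.

Both maps are symplectic on the regular part, hence everywhere.
\end{proof}

By Sec.~\ref{sec:linear}, the involution $(y,x)\mapsto(-y,-x)$ has exactly one isolated fixed point $\mathsf o_k$ in $\M_{\Delta(k)}$. This point is also fixed by the connected group $(y,x)\mapsto(z^{-1}y,zx)$, $z\in\C^*$, which commutes with the involution. Hence $x$ is nilpotent at $\mathsf o_k$.

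Let $a$ be an affine function of $T$, near which $u$ is a local coordinate on the $q$-line. The \emph{cluster} $\mathsf o_k$ at $a$ is the point $\mathsf o_k$ in the coordinates
\[
x=u-a,\qquad y=\pp-\dot a/2 .
\]
These coordinates make sense for matrices by Lemma~\ref{lm:loc}(ii). By Lemma~\ref{lm:loc}(i), clusters can be combined with other particles.

\begin{lemma}\label{lm:cl}
Let $\mathcal Y$ be the set of configurations formed by given clusters, of sizes $m_a$ at distinct points $a$, and by distinct free particles $(\pp_i,u_i)$ elsewhere.
\begin{itemize}
\item[(i)] The form $\Omega|_{\mathcal Y}$ is the form \eqref{eq:phys} for the free particles, with $U(u)$ replaced by $U(u)+2g^2\sum_am_aW(u,a)$.
\item[(ii)] Regard each free particle as a block of size one, and each cluster as a block of size $m_a$. At a point of $\mathcal Y$, the velocity of the block at $a$ is the Hamiltonian vector field of $\Tr(\pp^2+U_a(u))$. Here $W^\circ=W-(u-v)^{-2}$ and
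\[
U_a(u)=U(u)+2g^2\sum_{b\ne a}m_bW(u,b)+2g^2m_aW^\circ(u,a)-g^2W^\circ(u,u),
\]
where $b$ runs over the other blocks.
\end{itemize}
\end{lemma}

\begin{proof}
Surround the blocks by small disjoint discs and use Lemma~\ref{lm:loc}. On the regular part, the term $\Tr\pp_a^2$ of a block contains the singular interactions $g^2(u_i-u_j)^{-2}$ inside that block. Therefore
\[
\mathsf H=\sum_a\Tr\pp_a^2+\sum_iU(u_i)+g^2\sum_{i\ne j}W_{ij},
\]
where the $u_i$ now denote all the eigenvalues. The term $W_{ij}$ is $W^\circ(u_i,u_j)$ within a disc and $W(u_i,u_j)$ otherwise. The right side is holomorphic, so the formula also holds at collisions. A cluster depends on $T$ only, and all its eigenvalues equal $a$. This gives (i).

For (ii), write the interaction inside a block as $\sum_{i,j}W^\circ(u_i,u_j)-\sum_iW^\circ(u_i,u_i)$. The double sum is a series in the products $\Tr x^r\Tr x^{r'}$, where $x=u-a$. When $x$ is nilpotent, $\Tr x^r=0$ for $r>0$. So at such a point the differential of the double sum is $2m_a\,\rd\Tr W^\circ(u,a)$.
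\end{proof}

\subsection{Components}
Assign an integer $k_i\ge0$ to the $i$-th special orbit. Let $\cZ^\circ_{n,k}$ be the set of configurations consisting of the cluster $\mathsf o_{k_i}$ at each point of the $i$-th orbit and of $n$ free $G$-orbits of distinct particles. We keep the free particles away from the poles of $U$. The total number of particles is $|G|n+N_\ell$, with $N_\ell$ as in Table~\ref{tab:out}.

\begin{prop}\label{prop:comp}
In cases 2 and 6--10, the components of $\M_N^G$ are exactly the closures of the sets $\cZ^\circ_{n,k}$ with $N=|G|n+N_\ell$. Distinct pairs $(n,k)$ give distinct components, of dimension $2n$.
\end{prop}

\begin{proof}
On the regular part $G$ acts on each particle separately. By continuity its action is compatible with Lemma~\ref{lm:loc}(i). Take a fixed point and surround its spectrum by a $G$-invariant family of small discs. Near this point, $\M_N^G$ is a product over the $G$-orbits of discs. The factor for a disc $\mathcal D$ is $\M_m(\mathcal D)^{G_{\mathcal D}}$, where $G_{\mathcal D}$ is the stabilizer.

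If $G_{\mathcal D}$ is trivial, the regular points are dense in this factor. Otherwise, by Lemma~\ref{lm:loc}(ii), the factor is an open subset of the fixed locus of $(y,x)\mapsto(-y,-x)$ in $\M_m$.

In that linear fixed locus, consider the configurations made of $\mathsf o_k$ and $r$ distinct pairs $\pm(y_i,x_i)$ with $x_i\neq0$, where $m=2r+\Delta(k)$. By Lemma~\ref{lm:loc}(i) they form an open, constructible and irreducible set of dimension $2r$. By Sec.~\ref{sec:linear} there is exactly one component of dimension $2r$, and it is irreducible. So this set is dense in it, and all components arise in this way.

It follows that the union of the sets $\cZ^\circ_{n,k}$ is dense in $\M_N^G$. These sets are disjoint, constructible and irreducible of dimension $2n$. They are open by the same product decomposition, because $\mathsf o_k$ is isolated. Hence their closures are the irreducible components. These are also the connected components, since $\M_N^G$ is smooth.
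\end{proof}

\subsection{The trigonometric Hamiltonians}\label{ssec:trig}
Choose one particle $(\pp_i,u_i)$ in each free orbit. The group $G$ preserves the one-particle form and $W$. So by Lemma~\ref{lm:cl}(i), the restriction of $\Omega$ to $\cZ^\circ_{n,k}$ is $|G|$ times the form \eqref{eq:phys} with potential $U_*=U+g^2E$ and interaction $W_*$, where
\[
E(u)=\sum_{\gamma\in G,\,\gamma\ne1}W(u,\gamma u)+2\sum_am_aW(u,a),\qquad W_*(u,v)=\sum_{\gamma\in G}W(u,\gamma v).
\]

Suppose in general that a form is $D$ times a form \eqref{eq:phys} with data $(U_*,W_*,g)$. The substitution
\begin{equation}\label{eq:resc}
u'=\mu u,\qquad\pp'=D\pp/\mu,\qquad T'=\mu^2T/D+\mathrm{const}
\end{equation}
turns it into the form \eqref{eq:phys} with potential $U'=(D/\mu)^2U_*$, interaction $W'=W_*/\mu^2$ and coupling constant $Dg$.

In all our cases the resulting map is birational. Indeed, the new algebraic coordinate of a particle is a rational function of $q$ of degree $D$, whose generic fibres are the orbits. In both systems the momentum of a particle is an affine function of its velocity, with rational coefficients.

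We take $D=|G|$, and use \eqref{eq:dup} together with $1+8\Delta(k)=(2k+1)^2$.

\paragraph{Case 2: PIII($D_6$) to PIII($D_8$).}
Here $E\equiv0$ and $\mu=2$. We get $W'=\sigma(u'-v')$ and $U'\equiv-\frac t2\cosh u'$. This is $D_8$ with $\sqrt s=t/4$.

\paragraph{Cases 6 and 7: PIII($D_8$) to PIII($D_6$), and PIII($D_6$) to PV.}
Here $\mu=1$, $W'=\sigma(u-v)+\sigma(u+v)$ and
\[
E=\sigma(2u)+2\Delta(k_1)\sigma(u)+2\Delta(k_2)\sigma(u+\ri\pi).
\]
Therefore
\[
U'=4U-\vartheta_{k_1}^2\sigma(u)-\vartheta_{k_2}^2\sigma(u+\ri\pi).
\]
In case 6 we have $4U=-8\sqrt t\cosh u$. This is $D_6^*$ with $s=-16\sqrt t$, $\beta_1'=\vartheta_{k_1}$ and $\alpha_1'=\vartheta_{k_2}$.

In case 7 we have $4U=-4t\sinh^2u-2(2\alpha_1-1)\sqrt t\cosh u$. This is V with $s=-8\sqrt t$, $\alpha_3'=\vartheta_{k_1}$, $\alpha_1'=\vartheta_{k_2}$ and $\alpha_2'-\alpha_0'=2\alpha_1-1$.

\paragraph{Case 9: PIII($D_6$) to PIII($D_6$).}
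Here $\mu=2$, $W'=\sigma(u'-v')+\sigma(u'+v')$ and
\[
E\equiv(1+8\Delta(k_1))\,\sigma(2u)+(1+8\Delta(k_2))\,\sigma(2u+\ri\pi).
\]
So $U'\equiv-2t\cosh u'-4\vartheta_{k_1}^2\sigma(u')-4\vartheta_{k_2}^2\sigma(u'+\ri\pi)$. This is $D_6^*$ with $s=-4t$, $\beta_1'=2\vartheta_{k_1}$ and $\alpha_1'=2\vartheta_{k_2}$.

\section{Isogeny reductions of Calogero--Painlev\'e VI}\label{sec:iso}

\subsection{General construction}
Fix integers $\mu,\mu'\ge1$ and $j$, and put
\[
\tau'=\frac{\mu\tau+j}{\mu'},\qquad L'=\frac1\mu(\Z+\tau'\Z),\qquad D=\mu\mu' .
\]
Then $L'\supset L$ has index $D$, and every lattice containing $L$ has this form.

For each of the four cosets $b\in\frac12L'/L'$ choose a number $k_b$. It may be any complex number if $b\subset\frac12L$, and it must lie in $\Z_{\ge0}$ otherwise. For a point $a\in b$ we write $k_a=k_b$. Let $2r_b$ be the number of points of $b/L$ that lie outside $\frac12L/L$.

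Let $\cZ^\circ$ be the set of configurations consisting of
\begin{itemize}
\item the cluster $\mathsf o_{k_a}$ at each pair of points $\pm a\in(\frac12L'\setminus\frac12L)/L$;
\item the free particles $(\pp_i+\dot\gamma/2,\,u_i+\gamma)$ for $1\le i\le n$ and $\gamma\in L'/L$, where $2u_i\notin L'$ and $u_i\pm u_l\notin L'$ for $i\ne l$.
\end{itemize}

\begin{theorem}\label{thm:iso}
Consider Calogero--Painlev\'e $\mathrm{VI}$ with $N=Dn+\sum_br_b\Delta(k_b)$ particles, coupling constant $g\ne0$, and exponent $\ri g(k_\omega+\frac12)$ at each half-period $\omega\in\frac12L/L$. Then the closure of $\cZ^\circ$ is preserved by the flow. It is equivalent to the $n$-particle Calogero--Painlev\'e $\mathrm{VI}$ system with modulus $\tau'$, coupling constant $Dg$, and exponent $D\,\ri g(k_b+\frac12)$ at the half-period $\mu b$.
\end{theorem}

\begin{proof}
\textbf{Step 1. Charges.} The duplication formula $\wp(2u)=\frac14\sum_\omega\wp(u-\omega)$ gives
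\begin{equation}\label{eq:Ucharge}
U(u)=g^2\wp(2u)+2g^2\sum_{\omega\in\frac12L/L}\Delta(k_\omega)\,\wp(u-\omega).
\end{equation}
For a configuration in $\cZ^\circ$ define a function $m$ on $\C/L$. Put $m=1$ at the points $\pm u_i+\gamma$, put $m(a)=\Delta(k_a)$ for $a\in\frac12L'$, and put $m=0$ elsewhere. This function is even and $L'$-periodic.

\textbf{Step 2. Invariance.} We have $W^\circ(u,u)=\wp(2u)$. So by \eqref{eq:Ucharge}, the potential in Lemma~\ref{lm:cl}(ii) is
\[
U_a(u)=2g^2\Big(\sum_{z\in\C/L}m(z)\wp(u-z)-\frac{m(a)}{(u-a)^2}\Big).
\]
By periodicity of $m$ we get $U_{a+\gamma}(u+\gamma)=U_a(u)$ for free particles. Hence the particles of one orbit have equal accelerations. This is compatible with their constraints, since $\gamma$ is affine in $T$.

Now let $a$ be the position of a cluster. Since $2a\in L'$, the function $m$ is invariant under $z\mapsto2a-z$. Hence $U_a(a+x)$ is even in $x$. In the coordinates $(y,x)$ the velocity of the cluster is the Hamiltonian vector field of $\Tr(y^2+U_a(a+x))$. This field is invariant under $(y,x)\mapsto(-y,-x)$, so it vanishes at the isolated fixed point $\mathsf o_{k_a}$. Thus the flow is tangent to $\cZ^\circ$.

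\textbf{Step 3. The restricted form.} The form $\rd\pp\wedge\rd u-\rd(\pp^2)\wedge\rd T$ is invariant under $(\pp,u)\mapsto(\pp+\dot\gamma/2,u+\gamma)$. So each orbit contributes $D$ copies of it.

Let $z,z'$ run over the $Dn$ free particles. By Lemma~\ref{lm:cl}(i) and \eqref{eq:Ucharge}, the potential energy is
\[
g^2\Big(\sum_{z\ne z'}\wp(z-z')+\sum_{z,z'}\wp(z+z')+2\sum_z\sum_{a\in\frac12L'/L}\Delta(k_a)\wp(z-a)\Big).
\]
Use the identity $\sum_{\gamma\in L'/L}\wp(u+\gamma)\equiv\wp_{L'}(u)$, and apply the duplication formula to the terms $\wp_{L'}(2u_i)$. The potential energy becomes
\[
Dg^2\Big(\sum_{i\ne l}\big(\wp_{L'}(u_i-u_l)+\wp_{L'}(u_i+u_l)\big)+\sum_i\sum_b(k_b+\tfrac12)^2\wp_{L'}(u_i-b)\Big).
\]
Finally apply \eqref{eq:resc}. We have $\wp_{L'}(u)=\mu^2\wp(\mu u|\tau')$ and $\rd\tau'=(\mu^2/D)\,\rd\tau$. So the result is the physical form of VI with the stated parameters. The map is birational by the argument in Sec.~\ref{ssec:trig}, since $\wp_{L'}$ is a rational function of $\wp$ of degree $D$.
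\end{proof}

\subsection{The two foldings of PVI}

\paragraph{Case 8.}
Take $L'=\frac12\Z+\tau\Z$, so that $D=\mu=2$ and $\tau'=2\tau$. The cosets of $0$ and $\frac\tau2$ lie in $\frac12L$. So the exponents $\alpha_1=\alpha_4$ and $\alpha_0=\alpha_3$ are arbitrary. The cosets of $\frac14$ and $\frac14+\frac\tau2$ have $r_b=1$, and we give them the integers $k_1,k_2$. Then $\cZ^\circ$ is the set $\cZ^\circ_{n,k}$ of Proposition~\ref{prop:comp}. The new exponents are $(\alpha_1',\alpha_4',\alpha_3',\alpha_0')=(2\alpha_1,\vartheta_{k_1},\vartheta_{k_2},2\alpha_0)$.

\paragraph{Case 10.}
Take $L'=\frac12L$, so that $D=4$, $\mu=2$ and $\tau'=\tau$. The zero coset carries the arbitrary common exponent. The cosets of $\omega_a/2$ have $r_b=2$, and we give them the integers $k_a$. Again $\cZ^\circ=\cZ^\circ_{n,k}$, and the new exponents are $(4\alpha_1,2\vartheta_{k_1},2\vartheta_{k_2},2\vartheta_{k_3})$.

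This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
If $L'\not\subset\frac12L$, translation by $L'$ does not preserve the terms $\wp(u_i+u_l)$. It is then not a symmetry of the ambient system, and the invariance in Theorem~\ref{thm:iso} rests on Step~2 of the proof.
\end{remark}

\section{Further examples}\label{sec:further}

\begin{example}[Counting components]
Let $h_{N,n}$ be the number of components of $\M_N^G$ of dimension $2n$. By Theorem~\ref{thm:main},
\[
\sum_{N,n\ge0}h_{N,n}z^Nw^n=\frac{\Theta(z)}{1-wz^{|G|}},\qquad\Theta(z)=\sum_\ell z^{N_\ell}.
\]
Put $\psi(z)=\sum_{k\ge0}z^{\Delta(k)}$. Then $\Theta$ equals $1$ in case 2, $\psi(z)$ in cases 1 and 3, $\psi(z)^2$ in cases 6--8, $\psi(z^2)^2$ in case 9, and $\psi(z^2)^3$ in case 10. In cases 4 and 5 it is the generating function $\prod_{m\ge1}(1-z^{dm})^d/(1-z^m)$ of $d$-cores \cite{GKS}.

Components with $n=0$ are algebraic solutions, defined for every $g\ne0$. In case 10 they exist for every even $N$, since by Gauss's theorem every non-negative integer is a sum of three triangular numbers.
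\end{example}

\begin{example}[Distinct particles]
Outside cases 4 and 5, a component meets the regular part exactly when all its labels are $0$ or $1$. Indeed, $q$ has an eigenvalue of multiplicity at least $\Delta(k_i)$ on the whole component. The examples of \cite[Sec.~5.2]{BGS} are the components of this kind in cases 1 and 7. In case 1 their matrix origin is the reflection of Lemma~\ref{lm:refl}, which turns blocks of sizes $n+1$ and $n$ into equal blocks.
\end{example}

\begin{example}[Four particles for PIV]
Take case 4 with $N=4$. The only label is $\nu=(1,0,-1)$, with $|\nu|=1$ and $n=1$, or a label with $|\nu|=4$ and $n=0$. For the former, \eqref{eq:nu} gives $\lambda_1=\lambda_2=-2c$. So the four-particle system contains scalar Painlev\'e $\mathrm{IV}$ with $\alpha_1'=\alpha_2'=\ri g$.
\end{example}

\begin{remark}
The equivalences in Theorems~\ref{thm:main} and~\ref{thm:iso} are birational, so they describe the dynamics on a dense open part of each subvariety. We have not treated spin systems, and we do not claim that the two theorems exhaust all invariant subvarieties.
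\end{remark}

\begin{thebibliography}{AMM77}
\bibitem[AMM77]{AMM} H.~Airault, H.~P.~McKean, J.~Moser. Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem. \emph{Comm. Pure Appl. Math.} 30 (1977), 95--148.
\bibitem[BCR18]{BCR} M.~Bertola, M.~Cafasso, V.~Roubtsov. Noncommutative Painlev\'e equations and systems of Calogero type. \emph{Commun. Math. Phys.} 363 (2018), 503--530.
\bibitem[BGS22]{BGS} M.~Bershtein, A.~Grigorev, A.~Shchechkin. Hamiltonian reductions in matrix Painlev\'e systems. arXiv:2208.04824.
\bibitem[BM18]{BM} C.~Bonnaf\'e, R.~Maksimau. Fixed points in smooth Calogero--Moser spaces. arXiv:1803.04287.
\bibitem[BST98]{BST} A.~J.~Bordner, R.~Sasaki, K.~Takasaki. Calogero--Moser models II: symmetries and foldings. arXiv:hep-th/9809068.
\bibitem[CBH98]{CBH} W.~Crawley-Boevey, M.~P.~Holland. Noncommutative deformations of Kleinian singularities. \emph{Duke Math. J.} 92 (1998), 605--635.
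\bibitem[GKS90]{GKS} F.~Garvan, D.~Kim, D.~Stanton. Cranks and $t$-cores. \emph{Invent. Math.} 101 (1990), 1--17.
\bibitem[Maf02]{Maf} A.~Maffei. A remark on quiver varieties and Weyl groups. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 1 (2002), 649--686.
\bibitem[Man98]{Man} Yu.~I.~Manin. Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbf P^2$. \emph{Amer. Math. Soc. Transl.} (2) 186 (1998), 131--151.
\bibitem[Pol98]{Pol} A.~P.~Polychronakos. Generalized Calogero models through reductions by discrete symmetries. arXiv:hep-th/9810211.
\bibitem[Sil19]{Sil} A.~Silantyev. Application of the reflection functor to integrable systems on quiver varieties. arXiv:1901.09359.
\bibitem[Tak01]{Tak} K.~Takasaki. Painlev\'e--Calogero correspondence revisited. \emph{J. Math. Phys.} 42 (2001), 1443--1473. arXiv:math/0004118.
\bibitem[TOS05]{TOS} T.~Tsuda, K.~Okamoto, H.~Sakai. Folding transformations of the Painlev\'e equations. \emph{Math. Ann.} 331 (2005), 713--738.
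\bibitem[TV92]{TV} A.~Treibich, J.-L.~Verdier. Rev\^etements exceptionnels et sommes de 4 nombres triangulaires. \emph{Duke Math. J.} 68 (1992), 217--236.
\bibitem[Wil98]{Wil} G.~Wilson. Collisions of Calogero--Moser particles and an adelic Grassmannian. \emph{Invent. Math.} 133 (1998), 1--41.
\end{thebibliography}

\end{document}
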